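\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb,mathtools,enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\cocone}{cocone}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ku}{Ku}

\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\real}{\mathcal{R}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
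\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[theorem]{Example}

\setlist[enumerate,1]{label=(\arabic*)}

\title{Phantoms and Kuznetsov components as bounded derived categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study when an admissible subcategory of the derived category of a smooth projective variety is itself the bounded derived category of an abelian or an exact category. We prove that the orthogonal of an exceptional collection of sheaves with no morphisms between distinct members is always the derived category of an abelian category. This applies to Krah's phantom. Hence there is a non-zero abelian category whose derived category is smooth and proper and has trivial Grothendieck group and Hochschild homology. We also prove that the Kuznetsov component of every complex Fano manifold is the derived category of an exact category, which can be chosen abelian if the index is at most two. Along the way, we describe every admissible subcategory as the derived category of a truncated exact differential graded category.
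\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a smooth projective variety over a field $k$. An exceptional collection $E_1,\ldots,E_r$ on $X$ gives rise to a semiorthogonal decomposition
\[\D^b(X)=\langle \C,E_1,\ldots,E_r\rangle ,\]
and the component $\C$ is usually regarded as a non-commutative smooth projective variety. Unlike $\D^b(X)$, however, it does not come with a category of coherent sheaves. This leads to the question whether there is an abelian category $\Hh$ such that
\[\C\simeq \D^b(\Hh).\]
To answer it, one has to find a bounded $t$-structure on $\C$ whose heart is \emph{faithful}, that is, whose realization functor is an equivalence.

Two families of examples are of particular interest. The first consists of the Kuznetsov components of Fano varieties. Here Li, Pertusi and Zhao \cite{LPZ23} gave a positive answer for cubic fourfolds, Gushel--Mukai varieties and quartic double solids, using Bridgeland stability conditions on these components. The second consists of the \emph{phantoms}, the non-zero admissible subcategories with trivial Grothendieck group and Hochschild homology. A phantom has no stability condition, since its only central charge is zero. Bounded $t$-structures on phantoms were constructed recently by Kuznetsov, Liu and Perry \cite{KLP26}. To our knowledge, no phantom was known to be the derived category of an abelian category.

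Our first result answers the question for a large class of collections, of any length and in any dimension.

\begin{theorem}[Corollary \ref{coro:Sheaves}]\label{theorem:IntroSheaves}
Let $E_1,\ldots,E_r$ be an exceptional collection of coherent sheaves on $X$ such that $\Hom(E_i,E_j)=0$ for $i\neq j$. Then $\C=\langle E_1,\ldots,E_r\rangle^{\perp}$ has a bounded $t$-structure whose heart $\Hh$ has finite homological dimension, and the realization functor
\[\real\colon \D^b_{dg}(\Hh)\longrightarrow \C_{dg}\]
is a quasi-equivalence.
\end{theorem}

In particular, phantoms already occur among derived categories of abelian categories.

\begin{theorem}[Theorem \ref{theorem:Phantom}]
Krah's phantom on the blow-up of $\PP^2_{\mathbb{C}}$ in ten general points is the bounded derived category of an abelian category $\Hh$. The category $\Hh$ is non-zero, $\Ext$-finite and of finite homological dimension, the differential graded \textup{(}dg\textup{)} category $\D^b_{dg}(\Hh)$ is smooth and proper, and
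\[K_0(\Hh)=0,\qquad \mathrm{HH}_*(\D^b_{dg}(\Hh))=0.\]
\end{theorem}

For Fano manifolds we obtain the following statement, with no restriction on the dimension or the Picard rank.

\begin{theorem}[Theorem \ref{theorem:Fano}]\label{theorem:IntroFano}
Let $X$ be a complex Fano manifold with $-K_X=iH$ for an ample divisor $H$, and let $\Ku(X)=\langle \Oo,\Oo(H),\ldots,\Oo((i-1)H)\rangle^{\perp}$. The following statements hold:
\begin{enumerate}
\item $\Ku(X)$ is the bounded derived category of an exact category.
\item If $i\leq 2$, then $\Ku(X)$ is the bounded derived category of an abelian category.
\end{enumerate}
\end{theorem}

For $i\geq 3$ this falls short of a full answer: we do not prove that the exact category can be chosen abelian.

All three theorems come from one observation. Let $L$ be an ample line bundle. The cohomology of a very negative power $L^{-m}$ sits in degree $\dim X$, so projecting $L^{-m}$ to $\C$ tends to change it only in non-negative degrees. When this happens, the projection of a resolution by such line bundles can serve as a resolution inside $\C$. The following invariant measures how far this is true.

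\begin{defi}
Let $\B\subseteq\D^b(X)$ be an admissible subcategory and $Q$ the right adjoint of its inclusion. The \emph{depth} $\delta(\B)$ is the supremum of the integers $c$ such that, for $m\gg0$, the complex $Q(L^{-m})$ has no cohomology sheaves in degrees less than $c$.
\end{defi}

\begin{theorem}[Theorem \ref{theorem:Exact} and Corollary \ref{coro:Short}]\label{theorem:IntroExact}
Let $\B\subseteq\D^b(X)$ be admissible and set $d\coloneqq\max\{1,2-\delta(\B)\}$. Then $\B^{\perp}$ is the bounded derived category of an exact dg category whose morphism complexes have cohomology in degrees $(-d,0]$. If $\B$ is generated by an exceptional collection of at most $\dim X$ vector bundles, then $d=1$, and $\B^{\perp}$ is the bounded derived category of an ordinary exact category.
\end{theorem}

Some hypothesis is needed for the last conclusion: Example \ref{ex:Kronecker} gives an admissible subcategory that is not the derived category of any ordinary exact category.

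\subsection{Context and relation to other work}
The closest earlier result is that of \cite{LPZ23}. Its hearts are constructed differently from ours, and we do not recover all of its cases. For instance, for cubic fourfolds we only obtain an exact category.

The method of inducing a $t$-structure on a semiorthogonal component is due to Kuznetsov, Liu and Perry \cite{KLP26}. Proposition \ref{prop:Induced} is a form of their construction, and we claim no novelty for it. Our contribution in Section \ref{sec:Abelian} is the faithfulness of the resulting hearts.

The criterion that we use for a realization functor to be fully faithful goes back to \cite[Prop.~3.1.16]{BBD82} for hearts. We need it for exact dg categories in the sense of Chen \cite{Chen23}, where it is due to Plogmann \cite{Plo26}. Heart structures were introduced by Saunier \cite{Sau23}, and Proposition \ref{prop:Heart} is a dg version of a result of Saunier and Winges \cite{SW25}.

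The vanishing of negative extensions between the images of generators in a Verdier quotient is the basic hypothesis in the work of Lunts and Orlov on uniqueness of enhancements \cite{LO10}. For hearts on $\D^b(X)$ itself, Xu \cite[\S3.3]{Xu26} deduces faithfulness from the assumption that the heart contains all sufficiently positive twists of every coherent sheaf. Finally, the number $h$ in Section \ref{sec:Depth} is a variant of Kuznetsov's pseudoheight \cite{Kuz15}.

\section{Preliminaries}

\subsection{Terminology and notation}\label{sec:Notation}
All categories and functors are $k$-linear. Subcategories are full, contain $0$ and are closed under isomorphisms. For subcategories $\mathcal{X},\mathcal{Y}$ of a triangulated category, $\mathcal{X}\ast\mathcal{Y}$ consists of the objects $M$ that fit into a triangle $M'\to M\to M''\to M'[1]$ with $M'\in\mathcal{X}$ and $M''\in\mathcal{Y}$.

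Throughout, $X$ is a connected smooth projective variety of dimension $n\geq1$ with an ample line bundle $L$. We write $\D\coloneqq\D^b(X)$, denote the standard $t$-structure by $(\D^{\leq0}_{\st},\D^{\geq0}_{\st})$, and write $\Hh^j_{\st}$ for cohomology sheaves. We use the following standard facts.
\begin{enumerate}[label=(S\arabic*)]
\item\label{item:S1} For $M\in\D$ and $m\gg0$ we have $\Hom(L^{-m},M[j])=H^0(X,\Hh^j_{\st}(M)\otimes L^m)$ for all $j$, and these sections generate $\Hh^j_{\st}(M)\otimes L^m$.
\item\label{item:S2} For $F\in\coh X$ and $m\gg0$ we have $\Hom(F,L^{-m})=0$.
\item\label{item:S3} For a vector bundle $E$ and $m\gg0$ we have $\Ext^j(E,L^{-m})=0$ for $j\neq n$.
\end{enumerate}

We fix an admissible subcategory $\B\subseteq\D$ and set
\[\C\coloneqq\B^{\perp}=\{C\in\D:\Hom(B,C)=0\text{ for all }B\in\B\}.\]
We denote by $\C_{dg}$ the enhancement inherited from $\D^b_{dg}(X)$. Every $M\in\D$ fits into a functorial triangle
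\begin{equation}\label{eq:Projection}
QM\longrightarrow M\longrightarrow \pi M\longrightarrow QM[1],\qquad QM\in\B,\quad \pi M\in\C .
\end{equation}
The exact functors $Q$ and $\pi$ are the right adjoint of $\B\subseteq\D$ and the left adjoint of $\C\subseteq\D$, respectively. They are Fourier--Mukai functors by \cite[Thm.~7.1]{Kuz11}, and therefore have finite amplitude for the standard $t$-structure. In particular, $\delta(\B)>-\infty$.

\subsection{Realization functors}
Let $\T_{dg}$ be a pretriangulated dg category with homotopy category $\T$, and let $\E\subseteq\T$ be closed under extensions. The connective cover of the full dg subcategory on the objects of $\E$ is an exact dg category, which we also denote by $\E$. Its deflations are the morphisms whose cocone lies in $\E$. By \cite[Thm.~6.1]{Chen23} it has a bounded derived dg category, and the inclusion extends to the \emph{realization functor}
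\[\real\colon\D^b_{dg}(\E)\longrightarrow\T_{dg}.\]
If $\Hom(A,B[j])=0$ for all $A,B\in\E$ and $j<0$, then $\E$ is an exact category in the sense of Quillen, and $\D^b_{dg}(\E)$ is its usual bounded derived dg category.

\begin{theorem}[{\cite[Thm.~3.2]{Plo26}}]\label{theorem:Criterion}
The following are equivalent:
\begin{enumerate}
\item $\real$ is quasi fully faithful.
\item For all $A,B\in\E$, all $j\geq2$ and all $f\colon A\to B[j]$ there is a deflation $g\colon Z\to A$ in $\E$ with $fg=0$.
\end{enumerate}
In this case the essential image of $\real$ is the smallest triangulated subcategory of $\T$ containing $\E$.
\end{theorem}

\subsection{Heart structures}

\begin{defi}[{cf.~\cite{Sau23}}]
A \emph{bounded heart structure} on $\T$ is a pair $(\U,\V)$ of extension-closed subcategories such that
\begin{itemize}
\item $\U[1]\subseteq\U$ and $\V[-1]\subseteq\V$,
\item $\T=\V\ast\U[1]$,
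\item every object lies in $\U[-a]\cap\V[b]$ for some $a,b\geq0$.
\end{itemize}
\end{defi}

No orthogonality is required. The decomposition in the second condition has the order of a brutal truncation, which is opposite to that of a $t$-decomposition. We include a proof of the following statement in the form in which we use it.

\begin{prop}[{cf.~\cite{SW25}}]\label{prop:Heart}
Let $(\U,\V)$ be a bounded heart structure on $\T$ and $\E\coloneqq\U\cap\V$. Then $\real\colon\D^b_{dg}(\E)\to\T_{dg}$ is a quasi-equivalence.
\end{prop}

\begin{proof}
For $W\in\U$, choose a triangle
\begin{equation}\label{eq:Brutal}
W'\longrightarrow Z\longrightarrow W\longrightarrow W'[1],\qquad W'\in\U,\quad Z\in\V .
\end{equation}
Since $\U$ is closed under extensions, we have $Z\in\E$.

We first check the second condition of Theorem \ref{theorem:Criterion}. Complete $f\colon A\to B[j]$ to a triangle
\[B[j-1]\longrightarrow W\longrightarrow A\stackrel{f}{\longrightarrow} B[j].\]
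Then $W\in\U$. Take $Z$ as in \eqref{eq:Brutal} and let $g$ be the composite $Z\to W\to A$, so that $fg=0$. By the octahedral axiom, $\cocone(g)$ is an extension of $B[j-1]$ by $W'$, and hence lies in $\U$. It is also an extension of $Z$ by $A[-1]$, and hence lies in $\V$. Thus $g$ is a deflation.

It remains to show that $\E$ generates $\T$. Up to a shift, every object $W$ lies in $\U\cap\V[b]$ for some $b\geq0$. If $b=0$, then $W\in\E$. If $b\geq1$, then $W'$ in \eqref{eq:Brutal} is an extension of $Z$ by $W[-1]$, so $W'\in\U\cap\V[b-1]$. The claim follows by induction on $b$.
\end{proof}

\section{Orthogonal complements and exact categories}\label{sec:Exact}

In this section we construct heart structures on $\C$ from resolutions by negative line bundles. We then estimate the depth of an exceptional collection.

\subsection{Heart structures from negative line bundles}

\begin{lemma}\label{lemma:Resolution}
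Let $M\in\D$ and $m_0\in\ZZ$. There is a triangle
\[G\longrightarrow M\longrightarrow N\longrightarrow G[1]\]
such that $N\in\D^{\leq-1}_{\st}$ and $G$ is an iterated extension of objects $L^{-m}[-j]$ with $m\geq m_0$ and $j\geq0$.
\end{lemma}

\begin{proof}
Let $M\in\D_{\st}^{\leq j}$. If $j<0$, take $G=0$. Otherwise choose $m\geq m_0$ as in \ref{item:S1}. The evaluation morphism
\[\Hom(L^{-m},M[j])\otimes L^{-m}[-j]\longrightarrow M\]
is surjective on $\Hh^j_{\st}$, so its cone lies in $\D_{\st}^{\leq j-1}$. We conclude by induction on $j$ and the octahedral axiom.
\end{proof}

\begin{prop}\label{prop:Key}
Let $\U,\V\subseteq\C$ be extension-closed subcategories with $\U[1]\subseteq\U$ and $\V[-1]\subseteq\V$. Assume that the following conditions are satisfied:
\begin{enumerate}
\item\label{item:Key1} $\pi F\in\U$ for all $F\in\coh X$.
\item\label{item:Key2} $\pi(L^{-m})\in\V$ for all $m\gg0$.
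\item\label{item:Key3} Every object of $\C$ lies in $\V[b]$ for some $b\geq0$.
\end{enumerate}
Then the realization functor $\D^b_{dg}(\U\cap\V)\to\C_{dg}$ is a quasi-equivalence.
\end{prop}

\begin{proof}
By \ref{item:Key1} we have $\pi(\D_{\st}^{\leq0})\subseteq\U$. Let $C\in\C$, so that $C\cong\pi C$. Then $C\in\U[-a]$ for $a\gg0$. Apply Lemma \ref{lemma:Resolution} to $C$, with $m_0$ so large that \ref{item:Key2} holds for $m\geq m_0$. Applying $\pi$ gives a triangle
\[\pi G\longrightarrow C\longrightarrow\pi N\longrightarrow\pi G[1]\]
with $\pi G\in\V$ and $\pi N\in\U[1]$. Together with \ref{item:Key3}, this shows that $(\U,\V)$ is a bounded heart structure. Proposition \ref{prop:Heart} applies.
\end{proof}

\begin{theorem}\label{theorem:Exact}
Let $d\coloneqq\max\{1,2-\delta(\B)\}$. There is an extension-closed subcategory $\E\subseteq\C$ such that
\[\Hom(A,B[j])=0\qquad\text{for all }A,B\in\E\text{ and }j\leq-d,\]
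and such that $\real\colon\D^b_{dg}(\E)\to\C_{dg}$ is a quasi-equivalence. In particular, if $\delta(\B)\geq1$, then $\C$ is the bounded derived category of an ordinary exact category.
\end{theorem}

\begin{proof}
Let $\U$ be the extension closure of $\pi(\D^{\leq0}_{\st})$, and let $\V\coloneqq\C\cap\D_{\st}^{\geq1-d}$. Conditions \ref{item:Key1} and \ref{item:Key3} of Proposition \ref{prop:Key} are clear. For $m\gg0$, both $L^{-m}$ and $Q(L^{-m})[1]$ lie in $\D_{\st}^{\geq1-d}$, by the choice of $d$. The triangle \eqref{eq:Projection} then gives \ref{item:Key2}. Hence $\real$ is a quasi-equivalence for $\E\coloneqq\U\cap\V$.

Now let $B\in\V$ and $j\leq-d$, so that $B[j]\in\D_{\st}^{\geq1}$. For $M\in\D_{\st}^{\leq0}$, adjunction gives
\[\Hom(\pi M,B[j])=\Hom(M,B[j])=0.\]
This vanishing passes to extensions, and therefore to all of $\U$.
\end{proof}

\subsection{The depth of an exceptional collection}\label{sec:Depth}
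Let $E_1,\ldots,E_r$ be an exceptional collection of vector bundles. For $i<j$ we set
\[e_{ij}\coloneqq\inf\{l:\Ext^l(E_i,E_j)\neq0\}\in\ZZ_{\geq0}\cup\{\infty\}.\]
We define
\[h\coloneqq\max_{i_0<\cdots<i_p}\ \sum_{s=1}^{p}\bigl(1-e_{i_{s-1}i_s}\bigr),\]
where chains with $p=0$ are allowed. Observe that $0\leq h\leq r-1$.

\begin{prop}\label{prop:Depth}
For $\B=\langle E_1,\ldots,E_r\rangle$ we have $\delta(\B)\geq n-h$.
\end{prop}

\begin{proof}
Let $M\coloneqq L^{-m}$, with $m$ so large that \ref{item:S3} holds for all $E_i$. We compute $\pi M$ by left mutations. Set $M_r\coloneqq M$, and define $M_{i-1}$ by the triangle
\[V_i\otimes E_i\longrightarrow M_i\longrightarrow M_{i-1}\longrightarrow V_i\otimes E_i[1],\qquad V_i\coloneqq\RHom(E_i,M_i).\]
Then $M_0=\pi M$, and $QM$ is an iterated extension of the objects $V_i\otimes E_i$.

Let $h_i\leq h$ be the maximum of the above sums over the chains with $i_0=i$. Thus $h_i\geq0$, and $h_i\geq 1-e_{ij}+h_j$ for $j>i$. It suffices to show that $V_i$ has cohomology only in degrees $\geq n-h_i$. We use descending induction on $i$.

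The object $M_i$ is an iterated extension of $M$ and of the objects $V_j\otimes E_j[1]$ with $j>i$. Hence $V_i$ is an iterated extension of $\RHom(E_i,M)$ and of the complexes $V_j\otimes\RHom(E_i,E_j)[1]$. The former is concentrated in degree $n$. By induction, the latter are concentrated in degrees at least
\[(n-h_j)+e_{ij}-1\geq n-h_i.\qedhere\]
\end{proof}

\begin{coro}\label{coro:Short}
If $h\leq n-1$, and in particular if $r\leq n$, then $\langle E_1,\ldots,E_r\rangle^{\perp}$ is the bounded derived category of an ordinary exact category.
\end{coro}

\begin{proof}
Combine Proposition \ref{prop:Depth} and Theorem \ref{theorem:Exact}.
\end{proof}

\section{Faithful hearts on orthogonal complements}\label{sec:Abelian}

In this section $t=(\D^{\leq0},\D^{\geq0})$ is a bounded $t$-structure on $\D$, not necessarily the standard one, with heart $\A$ and cohomology functors $H^j_t$. We assume that $\A$ is noetherian and that $t$ \emph{restricts} to $\B$, that is, $\B$ is stable under the truncation functors of $t$.

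\subsection{Induced $t$-structures}
We set
\[\C^{\geq0}\coloneqq\C\cap\D^{\geq0},\qquad \C^{\leq0}\coloneqq\{C\in\C:\Hom(C,C')=0\text{ for all }C'\in\C\cap\D^{\geq1}\}.\]
By adjunction, $\pi(\D^{\leq0})\subseteq\C^{\leq0}$.

\begin{lemma}\label{lemma:Coaisle}
Let $M\in\D^{\geq0}$ satisfy $\Hom(B,H^0_t(M))=0$ for all $B\in\B\cap\A$. Then $\pi M\in\C^{\geq0}$.
\end{lemma}

\begin{proof}
For $B\in\B\cap\D^{\leq0}$ we have $H^0_t(B)\in\B\cap\A$, and thus
\[\Hom(B,QM)=\Hom(B,M)=\Hom(H^0_t(B),H^0_t(M))=0.\]
Taking $B=\tau^{\leq0}QM$ shows that $QM\in\D^{\geq1}$. The claim follows from \eqref{eq:Projection}.
\end{proof}

\begin{prop}[{cf.~\cite{KLP26}}]\label{prop:Induced}
The pair $(\C^{\leq0},\C^{\geq0})$ is a bounded $t$-structure on $\C$. Every object of $\C^{\leq0}$ is isomorphic to $\pi N$ for some $N\in\D^{\leq1}$.
\end{prop}

\begin{proof}
The shift and orthogonality axioms are clear. Boundedness follows from that of $t$, since $\C\cap\D^{\leq0}\subseteq\pi(\D^{\leq0})$. It remains to construct the truncations.

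Let $\T\subseteq\A$ be the extension closure of the class of quotients of objects of $\B\cap\A$. If $T=B/K$ with $B\in\B\cap\A$, then $\pi T[-1]\cong\pi K\in\C^{\leq0}$. Hence $\pi T[-1]\in\C^{\leq0}$ for all $T\in\T$.

Let $C\in\C$. Since $\A$ is noetherian, $H^1_t(C)$ has a maximal subobject $T$ that lies in $\T$. By maximality,
\[\Hom(B,H^1_t(C)/T)=0\qquad\text{for all }B\in\B\cap\A.\]
Let $M\coloneqq\cone(T[-1]\to\tau^{\geq1}C)$. Then $M\in\D^{\geq1}$ and $H^1_t(M)=H^1_t(C)/T$. Lemma \ref{lemma:Coaisle}, applied to $M[1]$, gives $\pi M\in\C^{\geq1}$.

By the octahedral axiom, $N\coloneqq\cocone(C\to M)$ is an extension of $T[-1]$ by $\tau^{\leq0}C$. Thus $N\in\D^{\leq1}$ and $\pi N\in\C^{\leq0}$. Therefore
\[\pi N\longrightarrow C\longrightarrow\pi M\longrightarrow\pi N[1]\]
is a $t$-decomposition. If $C\in\C^{\leq0}$, then $\pi M=0$ and $C\cong\pi N$.
\end{proof}

\subsection{Faithfulness}
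We denote the heart of the induced $t$-structure by $\Hh\coloneqq\C^{\leq0}\cap\C^{\geq0}$.

\begin{theorem}\label{theorem:Faithful}
Assume that there is an integer $s$ such that the following conditions are satisfied:
\begin{enumerate}
\item\label{item:F1} $F[s]\in\D^{\leq0}$ for all $F\in\coh X$.
\item\label{item:F2} For $m\gg0$ we have $L^{-m}[s]\in\A$ and $\Hom(B,L^{-m}[s])=0$ for all $B\in\B\cap\A$.
\end{enumerate}
Then $\real\colon\D^b_{dg}(\Hh)\to\C_{dg}$ is a quasi-equivalence.
\end{theorem}

\begin{proof}
Set $\U\coloneqq\C^{\leq0}[-s]$ and $\V\coloneqq\C^{\geq0}[-s]$. By \ref{item:F1} we have $\pi(\coh X)\subseteq\U$. By \ref{item:F2} and Lemma \ref{lemma:Coaisle} we have $\pi(L^{-m})\in\V$ for $m\gg0$. The induced $t$-structure is bounded, so Proposition \ref{prop:Key} applies to $\U\cap\V=\Hh[-s]$.
\end{proof}

We apply this to exceptional collections. Suppose that $E_1,\ldots,E_r\in\A$ form an exceptional collection with $\Hom(E_i,E_j)=0$ for $i\neq j$, and let $\B$ be the subcategory they generate. By \cite[Lem.~3.14]{Mac07}, the extension closure of the $E_i$ is the heart of a bounded $t$-structure on $\B$. This heart is contained in $\A$. Hence $t$ restricts to $\B$, and $\B\cap\A$ is the extension closure of the $E_i$. In particular, it is enough to check the vanishing in \ref{item:F2} for $B=E_1,\ldots,E_r$.

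\begin{coro}\label{coro:Sheaves}
Let $E_1,\ldots,E_r$ be an exceptional collection of coherent sheaves with $\Hom(E_i,E_j)=0$ for $i\neq j$, and let $\C$ be its right orthogonal. Then $\C_{dg}\simeq\D^b_{dg}(\Hh)$ for the heart $\Hh$ induced by the standard $t$-structure, and $\Hh$ has finite homological dimension.
\end{coro}

\begin{proof}
By \ref{item:S2}, Theorem \ref{theorem:Faithful} applies to the standard $t$-structure with $s=0$. By Proposition \ref{prop:Induced} and the finite amplitude of $\pi$, there is an integer $c$ with $\Hh\subseteq\D^{\geq0}_{\st}\cap\D^{\leq c}_{\st}$. Since $X$ is smooth, we obtain
\[\Ext^j_{\Hh}(A,B)=\Hom_{\D}(A,B[j])=0\qquad\text{for }A,B\in\Hh\text{ and }j>c+n.\qedhere\]
\end{proof}

The same argument works in families.

\begin{coro}
Let $p\colon X\to S$ be a flat morphism of smooth projective varieties with $\dim X>\dim S$ and $Rp_*\Oo_X=\Oo_S$. Then $\{C\in\D:Rp_*C=0\}$ is the bounded derived category of an abelian category.
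\end{coro}

\begin{proof}
The category in question is $\B^{\perp}$ for the admissible subcategory $\B\coloneqq p^*\D^b(S)$. By flatness, the standard $t$-structure restricts to $\B$, with heart $p^*\coh S$. For $m\geq1$ the sheaf $p_*L^{-m}$ is torsion-free and vanishes at the generic point, so it is zero. Hence $\Hom(p^*G,L^{-m})=0$ for all $G\in\coh S$, and Theorem \ref{theorem:Faithful} applies with $s=0$.
\end{proof}

\subsection{Exceptional pairs}
To allow morphisms between the members of a pair, we tilt the standard $t$-structure. Let $\mu\coloneqq L^{n-1}\cdot c_1/\rk$ be the slope and let $\beta\in\mathbb{Q}$. Let $\T_{\beta}$ consist of the sheaves all of whose non-zero torsion-free quotients have slope $>\beta$. Let $\F_{\beta}$ consist of the torsion-free sheaves all of whose non-zero subsheaves have slope $\leq\beta$. These form a torsion pair, and we denote the tilted heart by
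\[\A_{\beta}\coloneqq\F_{\beta}[1]\ast\T_{\beta}.\]
The next lemma is well known, see the proof of \cite[Lem.~3.2.4]{BMT14} for threefolds. We recall the argument, since we need it in all dimensions.

\begin{lemma}\label{lemma:Noetherian}
The category $\A_{\beta}$ is noetherian.
\end{lemma}

\begin{proof}
The additive function $\rho\coloneqq L^{n-1}\cdot c_1-\beta\rk$ is non-negative on $\A_{\beta}$ and has discrete image. Consider a chain of epimorphisms $A_0\twoheadrightarrow A_1\twoheadrightarrow\cdots$ in $\A_{\beta}$. It induces surjections on $\Hh^0_{\st}$. After discarding finitely many terms, we may assume that these are isomorphisms and that $\rho(A_i)$ is constant.

The kernel $K_i$ of $A_i\to A_{i+1}$ then satisfies $\rho(K_i)=0$. This forces $\Hh^0_{\st}(K_i)$ to be supported in codimension at least two. Consider the exact sequence
\[0\to\Hh^{-1}_{\st}(K_i)\to\Hh^{-1}_{\st}(A_i)\to\Hh^{-1}_{\st}(A_{i+1})\to\Hh^0_{\st}(K_i)\to0.\]
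It shows that the rank of $\Hh^{-1}_{\st}(A_i)$ does not increase. Once this rank is constant, the torsion-free sheaves $\Hh^{-1}_{\st}(K_i)$ vanish. From then on, the sheaves $\Hh^{-1}_{\st}(A_i)$ form an increasing chain inside their common reflexive hull. This chain stabilizes, and so $K_i=0$ for $i\gg0$.
\end{proof}

\begin{coro}\label{coro:Pair}
Let $n\geq2$ and let $E_1,E_2$ be an exceptional pair of $\mu$-stable vector bundles. Then $\langle E_1,E_2\rangle^{\perp}$ is the bounded derived category of an abelian category.
\end{coro}

\begin{proof}
By Corollary \ref{coro:Sheaves} we may assume that $\Hom(E_1,E_2)\neq0$. The two bundles are stable and not isomorphic, so $\mu(E_1)<\mu(E_2)$. Choose a rational number $\beta$ strictly between these slopes. Then $E_1[1],E_2$ is an exceptional pair in $\A_{\beta}$, and
\[\Hom(E_1[1],E_2)=0=\Hom(E_2,E_1[1]).\]
Hence the $t$-structure with heart $\A_{\beta}$ restricts to $\langle E_1,E_2\rangle$. Its heart is noetherian by Lemma \ref{lemma:Noetherian}.

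We check the conditions of Theorem \ref{theorem:Faithful} for $s=1$. The aisle of the tilt contains $\D_{\st}^{\leq-1}$, which gives \ref{item:F1}. For $m\gg0$ we have $L^{-m}\in\F_{\beta}$, and
\[\Hom(E_1,L^{-m})=0=\Ext^1(E_2,L^{-m})\]
by \ref{item:S3}, since $n\geq2$. This gives \ref{item:F2}.
\end{proof}

\section{Phantoms and Kuznetsov components}

In this section $k=\mathbb{C}$. Let $X$ be the blow-up of $\PP^2$ in ten general points, with exceptional curves $Z_1,\ldots,Z_{10}$, and let $\ell$ be the pullback of the class of a line. Set
\[D_i\coloneqq-6\ell+2\sum_{j}Z_j-Z_i,\qquad F\coloneqq-19\ell+6\sum_jZ_j .\]
Krah \cite[Thm.~1.1]{Kra24} proved that
\begin{equation}\label{eq:Krah}
\Oo,\ \Oo(D_1),\ \ldots,\ \Oo(D_{10}),\ \Oo(F),\ \Oo(2F)
\end{equation}
is an exceptional collection of maximal length which is not full. Its orthogonal $\C$ is therefore a phantom.

\begin{theorem}\label{theorem:Phantom}
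There is a non-zero, $\Ext$-finite abelian category $\Hh$ of finite homological dimension with $\D^b_{dg}(\Hh)\simeq\C_{dg}$. The dg category $\D^b_{dg}(\Hh)$ is smooth and proper, and both its Hochschild homology and $K_0(\Hh)$ vanish.
\end{theorem}

\begin{proof}
The difference between a later and an earlier divisor in \eqref{eq:Krah} either has negative degree against the nef class $\ell$, or equals $Z_i-Z_j$ with $i\neq j$. In both cases it is not effective. Thus there are no non-zero morphisms between distinct members of \eqref{eq:Krah}, and Corollary \ref{coro:Sheaves} provides $\Hh$.

Admissible subcategories of $\D^b(X)$ are smooth and proper, see \cite{Orl16}. The vanishing statements hold because $\C$ is a phantom and $K_0(\Hh)=K_0(\C)$.
\end{proof}

\begin{theorem}\label{theorem:Fano}
Let $X$ be a Fano manifold with $-K_X=iH$ for an ample divisor $H$. Then $\Ku(X)=\langle\Oo,\ldots,\Oo((i-1)H)\rangle^{\perp}$ is the bounded derived category of an exact category. If $i\leq2$, it is the bounded derived category of an abelian category.
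\end{theorem}

\begin{proof}
The collection is exceptional by Kodaira vanishing. By \cite{KO73}, either $i\leq n$, or $X=\PP^n$ and $i=n+1$. In the second case $\Ku(X)=0$ by Beilinson's theorem, and there is nothing to prove. In the first case Corollary \ref{coro:Short} gives the exact category. For $i=1$ we apply Corollary \ref{coro:Sheaves}, and for $i=2\leq n$ we apply Corollary \ref{coro:Pair}.
\end{proof}

We conclude by showing that one cannot always take $d=1$ in Theorem \ref{theorem:Exact}.

\begin{lemma}\label{lemma:Negative}
Let $\E$ be an exact category such that $\D^b(\E)$ is $\Hom$-finite and has a Serre functor $\mathbb{S}$. Then no non-zero object $M\in\D^b(\E)$ satisfies $\mathbb{S}M\cong M[-1]$.
\end{lemma}

\begin{proof}
Suppose that $M$ is such an object. The set of integers $j$ such that $\Hom(M,A[j])\neq0$ for some $A\in\E$ is non-empty and bounded below. After a shift, we may assume that its minimum is $0$. Choose a non-zero morphism $M\to A$ with $A\in\E$.

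Represent $M$ by a bounded complex $M^{\bullet}$ over $\E$, and consider its brutal truncations
\[\sigma^{\geq0}M^{\bullet}\longrightarrow M\longrightarrow\sigma^{<0}M^{\bullet}.\]
Since $\Hom(\sigma^{<0}M^{\bullet},A)=0$, the first morphism is non-zero. Hence $\Hom(M^j[-j],M)\neq0$ for some $j\geq0$. As $M\cong\mathbb{S}M[1]$, Serre duality gives $\Hom(M,M^j[-j-1])\neq0$. This contradicts the choice of the shift.
\end{proof}

\begin{ex}\label{ex:Kronecker}
Let $\C$ be the perfect derived category of the Kronecker quiver with arrows in degrees $0$ and $2$. It has a full exceptional collection, so by \cite[Thm.~5.8]{Orl16} it is an admissible subcategory of the derived category of a smooth projective variety. The cone $M$ of the arrow of degree $2$ satisfies $\mathbb{S}M\cong M[-1]$, see \cite[\S3]{KS23}. By Lemma \ref{lemma:Negative}, $\C$ is not the bounded derived category of any exact category.
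\end{ex}

\end{document}
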